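\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\bp}{\bar\partial}

\title{\bf A classification of rational solutions of arbitrary degree to the $3+1$ dimensional Jimbo-Miwa equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The search for rational function solutions to the $3+1$ dimensional Jimbo-Miwa equation is carried from one phase and prescribed degrees to four independent variables and arbitrary degree. The leading form of a polynomial $\tau$-function is shown to split into linear factors. If at least three of them are distinct, one is simple and a nonresonance condition holds, then there are exactly two possibilities: $\tau$ is a Calogero-Moser determinant, or it is invariant under a translation and solves a BKP equation. For leading forms without repeated factors, all solutions are given by one explicit formula. It is also shown that no polynomial $\tau$-function has a definite leading form in the space variables.
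\end{abstract}

\section{Introduction}

Explicit solutions are often the only detailed information available about a nonlinear partial differential equation in several space dimensions. Most of them come from an ansatz: a form and a degree are fixed, and an algebraic system is solved for the coefficients. Such a computation leaves open what happens at higher degrees.

The transformed rational function method of Ma and Lee \cite{ML} puts many ansatz methods on a common footing. It seeks travelling waves that are rational in a solution $\eta(\xi)$ of an auxiliary ordinary differential equation. Its application in \cite{ML} is to the Jimbo-Miwa equation \cite{JM}
\begin{equation}
P_{JM}(u):=u_{xxxy}+3u_yu_{xx}+3u_xu_{xy}+2u_{yt}-3u_{xz}=0,\label{JM}
\end{equation}
with numerators and denominators of degree at most three. For one phase the problem is now settled, because the reduced equation is solved by the Weierstrass function \cite{Ku}. With several phases, as in the multiple exp-function method \cite{MHZ}, this is no longer so.

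Under $u=2(\ln\tau)_x$, equation \eqref{JM} has the bilinear form
\begin{equation}
(D_x^3D_y+2D_yD_t-3D_xD_z)\,\tau\cdot\tau=0,\label{bil}
\end{equation}
the second equation of the Kadomtsev-Petviashvili (KP) hierarchy. Dorizzi, Grammaticos, Ramani and Winternitz \cite{DGRW} showed that on its own it fails the integrability tests, and that it passes them when the KP equation is imposed as well. Many particular solutions of rational type are known. They come from quadratic $\tau$ \cite{Ma,YM,MZ}, from reductions of the KP hierarchy \cite{Luo}, and from ansatzes polynomial in one variable \cite{Cao}.

Classifications in all degrees are available in integrable settings. Examples are the KP equation \cite{Kr,Sh,Wi}, the BKP hierarchy \cite{KvL}, and the travelling lumps of KP-I \cite{LWY}. Recently Shi \cite{Shi} obtained the KP and BKP equations from the assumption that the three-soliton condition holds for all admissible wave vectors, an assumption which \eqref{bil} does not meet. We know of no classification in all degrees for \eqref{JM} alone.

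We give one here for polynomial $\tau$. This extends the case $\eta=-1/\xi$ of \cite{ML} to four variables and any degree. Under a condition on the leading form of $\tau$ only, Theorem \ref{main} shows that every solution comes from the KP hierarchy or from a $2+1$ dimensional BKP equation. Thus, for these solutions, the sufficient condition of \cite{DGRW} is also necessary, up to scaling and a Galilean transformation, apart from one further family. Repeated factors of any multiplicity are allowed. Theorem \ref{lumps} lists all solutions when no factor is repeated.

Section 2 sets up the method. Section 3 proves the two theorems. Section 4 contains a nonexistence result for lumps and describes the cases that remain open.

\section{A rational function method without degree bounds}

Call $\tau\in\mathbb C[x,y,z,t]$ \emph{normalized} if it has total degree $N\ge1$ and the coefficient of $x^N$ is $1$. Put
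\[
w=2\ln\tau,\qquad u=w_x,\qquad \Box=2\partial_y\partial_t-3\partial_x\partial_z,\qquad
E=w_{xxxy}+3w_{xx}w_{xy}+\Box w .
\]
Since $P_{JM}(u)=E_x$ and $E\to0$ as $x\to\infty$, equation \eqref{JM} is equivalent to $E=0$, which is \eqref{bil} divided by $\tau^2$. The logarithmic form of $u$ is natural. At a pole that moves with $y$, the dominant terms of \eqref{JM} force order one and residue $2$.

Instead of solving for the coefficients of $\tau$, we study $u$ near one of its poles, in the manner of \cite{WTC,AMM,Kr}. Let $X(y,z,t)$ be a root of $\tau$ in $x$, and write
\[
\xi=x-X,\quad p=X_y,\quad q=X_t,\quad Q=2pq+3X_z .
\]
In the coordinates $(\xi,y,z,t)$, denote the partial derivatives by $\partial_\xi$ (or a prime) and $\bp_y,\bp_z,\bp_t$. Then
\begin{equation}
\Box=2\bp_y\bp_t-(V+2q_y)\partial_\xi+Q\,\partial_\xi^2,\qquad V=2q\bp_y+2p\bp_t+3\bp_z .\label{box}
\end{equation}
We also write $\{f,g\}=f_yg_z-f_zg_y$.

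\medskip\noindent{\bf The leading form.}

\begin{lemma}\label{lead}
The homogeneous part of degree $N$ of a normalized solution is
\begin{equation}
\tau_N=\prod_{i=1}^n\ell_i^{m_i},\qquad \ell_i=x+s_iy+r_it+\tfrac23s_ir_iz,\label{form}
\end{equation}
with distinct pairs $(s_i,r_i)\in\mathbb C^2$.
\end{lemma}

\begin{proof}
The part of degree $-2$ of $E=0$ is $\Box\ln\tau_N=0$. By \eqref{box}, each local root $X$ of $\tau_N$ has $Q=0$ and $q_y=p_t=0$. Hence $0=Q_{yt}=2p_yq_t$.

Suppose $q_t=0$; the case $p_y=0$ is symmetric. Then $q$ depends on $z$ only and is homogeneous of degree $0$, so it is constant. Now $Q_y=2qp_y+3p_z=0$ and Euler's relation $yp_y+zp_z=0$ show that $p$ is constant. Finally $X_z=-\frac23pq$.
\end{proof}

\noindent{\bf The conditions at a pole.}

The obstruction to the Painlev\'e property was found in \cite{DGRW}. What we need is that it can be written as a Jacobian.

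\begin{lemma}\label{pole}
Let $u=2/\xi+u_0+u_1\xi+u_2\xi^2+\cdots$ solve \eqref{JM}, and put $G=3u_1+2q$. Then
\begin{equation}
Q=6pu_1-3u_{0,y},\qquad G_y=12pu_2.\label{two}
\end{equation}
If $p\ne0$, then also
\begin{equation}
\{G,p\}=0.\label{jac}
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{JM} reads $\bp_yu'''-pu''''+3(u'\bp_yu-pu'^2)'+\Box u=0$. The coefficients of $\xi^{-3}$ and $\xi^{-2}$ give \eqref{two}. After $Q$ is eliminated, those of $\xi^0$ and $\xi^1$ are
\begin{gather*}
24pu_4+3u_1u_{1,y}+2u_{0,yt}-(V+2q_y)u_1=0,\\
12u_{4,y}+6u_1u_{2,y}+12u_2u_{1,y}-24pu_2^2+2u_{1,yt}-2(V+2q_y)u_2=0 .
\end{gather*}
Put $T=6u_4+3u_1u_2+u_{1,t}-2qu_2$. Substituting $u_{0,y}=2pu_1-\frac23pq-X_z$ into the first equation, and using $G_y=12pu_2$ and $p_t=q_y$, gives
\[
T=\frac{G_z}{4p}+\frac{G_t}{6}.
\]
Substituting $24pu_2^2=u_2(6u_{1,y}+4q_y)$ into the second gives
\[
T_y=(2pu_2)_t+3u_{2,z}=\frac{G_{yt}}6+\Big(\frac{G_y}{4p}\Big)_z .
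\]
Hence $(G_z/p)_y=(G_y/p)_z$, which is \eqref{jac}.
\end{proof}

\noindent{\bf A linear equation for the KP expression.}

For constants $\kappa$ and $c$, define
\begin{equation}
K=4u_t-u_{xxx}-3u_x^2-4\kappa w_{yy}-4cu_x .\label{K}
\end{equation}
When $\kappa\neq0$, the equation $K=0$ is the KP equation.

\begin{lemma}\label{lin}
If $E=0$, then $AK=0$, where
\[
A=\partial_x^3\partial_y+3u_x\partial_x\partial_y+3u_y\partial_x^2+6u_{xy}\partial_x+\Box .
\]
At a simple root, $K=F\xi^{-2}+H\xi^{-1}+k_0+k_1\xi+\cdots$ with
\begin{gather}
F=4G+8\kappa p^2+8c,\qquad H=24u_2+8\kappa p_y,\label{FH}\\
VF=3u_1F_y+12pu_2F+12pk_1.\label{VF}
\end{gather}
\end{lemma}

\begin{proof}
We have $Au_x=E_{xx}=0$ and $Aw_{yy}=E_{yy}=0$. Put $U=u_x$. From $E_{xt}=0$, $(AU)_{xx}=0$ and $AU=0$ we get, in turn,
\begin{align*}
Au_t&=3U_yU_t-3U_xu_{yt},\\
AU_{xx}&=-18U_{xx}U_{xy}-12U_xU_{xxy}-6U_yU_{xxx},\\
A(U^2)&=2U_{xxx}U_y+6U_{xx}U_{xy}+6U_xU_{xxy}+6UU_xU_y+6u_yU_x^2+4U_yU_t-6U_xU_z .
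\end{align*}
Therefore $AK=-6U_xP_{JM}(u)=0$. Substituting the series of $u$ into \eqref{K} gives \eqref{FH}. By \eqref{box} and \eqref{two},
\begin{align*}
A={}&\bp_y\partial_\xi^3-p\partial_\xi^4+3u'\bp_y\partial_\xi+\big(12p\xi^{-2}-2q_y\xi+O(\xi^2)\big)\partial_\xi^2\\
&+\big(-24p\xi^{-3}+12pu_2-6q_y+O(\xi)\big)\partial_\xi-V\partial_\xi+2\bp_y\bp_t .
\end{align*}
The coefficient of $\xi^{-3}$ in $AK$ is $2VF-6u_1F_y-24pu_2F-24pk_1$.
\end{proof}

These calculations are algebraic, so they also hold for roots given by formal series. We shall combine them with two elementary facts.

\begin{itemize}
\item[(a)] Let $W$ be a constant vector field and $\lambda$ a linear form with $W\lambda\ne0$. If $h$ has a pole along $\lambda=0$, then so has $Wh$.
\item[(b)] Let $f,g$ be nonzero meromorphic germs in two variables with zero Jacobian. Let $f_0,g_0$ be their lowest homogeneous parts, of degrees $-2$ and $-2k$. Then $g_0=\mathrm{const}\cdot f_0^{\,k}$.
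\end{itemize}
Fact (a) holds because $W$ raises the order of the pole. For (b), the Jacobian of $f_0,g_0$ vanishes, and Euler's relation then gives $dg_0/g_0=k\,df_0/f_0$.

\section{Solving the $3+1$ dimensional Jimbo-Miwa equation}

Call the form \eqref{form} \emph{admissible} if, for some numbering of its factors,
\begin{equation}
n\ge3,\quad m_1=1,\quad s_1\ne0,\quad s_i^2\ne s_j^2\ \ (i\ne j),\quad r_i\ne r_1\ \ (i\ge2).\label{adm}
\end{equation}
The multiplicities $m_2,\dots,m_n$ are unrestricted, and the inequalities hold for generic $(s_i,r_i)$.

\begin{theorem}\label{main}
Let $\tau$ be a normalized polynomial of any degree $N$ with an admissible leading form. Then $u=2(\ln\tau)_x$ solves \eqref{JM} if and only if one of the following holds.
\begin{itemize}
\item[{\rm(A)}] There are constants $\kappa,c,\rho$ with $\kappa\rho^2=3$, and $N\times N$ matrices $M,S$ with $\operatorname{rank}([M,S]+\rho I)=1$, such that
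\begin{equation}
\tau=\det\big(xI+yS+tR+\tfrac23zSR+M\big),\qquad R=\kappa S^2+cI.\label{det}
\end{equation}
\item[{\rm(B)}] There are constants $\mu\ne0$ and $\nu$ such that $\tau=\phi(x+\frac23\mu z,\,y+\frac23\nu z,\,t)$, where
\begin{equation}
(D_x^3D_y+2D_yD_t-2\mu D_x^2-2\nu D_xD_y)\,\phi\cdot\phi=0.\label{BKP}
\end{equation}
\end{itemize}
In case {\rm(A)} the points $(s_i,r_i)$ lie on the parabola $r=\kappa s^2+c$. In case {\rm(B)} they lie on the hyperbola $s(r-\nu)=\mu$. For $n\ge4$ the two cases exclude each other.
\end{theorem}

The last three assertions follow by taking leading forms, since the two curves meet in at most three points. Case (B) gives solutions by direct substitution.

For case (A) we use a known result \cite{Sh,Wi}. If $[M,Z]+I$ has rank one, then $\det(M+\sum_{k\geq1}kt_k(-Z)^{k-1})$ is a $\tau$-function of the KP hierarchy. In particular it is annihilated, in the bilinear sense, by $D_1^4+3D_2^2-4D_1D_3$ and by $D_1^3D_2+2D_2D_3-3D_1D_4$. Take $Z=S/\rho$, $t_k=0$ for $k>4$, and
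\begin{equation}
t_1=x+ct,\quad t_2=-\tfrac\rho2\big(y+\tfrac23cz\big),\quad t_3=t,\quad t_4=-\tfrac\rho2z.\label{times}
\end{equation}
The determinant becomes \eqref{det}, and the two equations become $K=0$ and \eqref{bil}.

The converse occupies the next four subsections.

\subsection{A grading adapted to the solution}

Let $\tau$ be a solution. Choose $\mu,\nu$ so that $s_i(r_i-\nu)=\mu$ for $i=1,2$. If this relation holds for all $i$, then $\mu\neq0$. Otherwise \eqref{adm} would give $r_1=\nu$ and then $s_2=s_3=0$.

Use the coordinates $\tilde x=x+\frac23\mu z$, $\tilde y=y+\frac23\nu z$, $z$, $t$. The derivatives $\partial_x,\partial_y,\partial_t$ are unchanged, and the new derivative in $z$ is
\[
v=\partial_z-\tfrac23(\mu\partial_x+\nu\partial_y).
\]
If $v\tau=0$, we are in case (B). \emph{From now on assume $v\tau\ne0$.}

Give $\tilde x,\tilde y,t$ weight $1$ and $z$ weight $\gamma$, where $\gamma\ge1$ is the largest number for which $\tau$ still has weight $N$. A star will denote the part of highest weight. By construction $\tau^*$ depends on $z$. Put $\chi=1$ if $\gamma=1$, and $\chi=0$ if $\gamma>1$. Then $\Box^*\ln\tau^*=0$, where
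\[
\Box^*=2\partial_y\partial_t-2\mu\partial_x^2-2\nu\partial_x\partial_y-3\chi\,\partial_xv .
\]

List the pairs $(s_i,r_i)$ with multiplicity as $(s_a,r_a)$, $1\le a\le N$, the simple one first. The indices belonging to one $\ell_i$ form a \emph{group}. With $\zeta=z^{1/\gamma}$, we claim that
\begin{equation}
\tau^*=\prod_{a=1}^NL_a,\quad L_a=\tilde x+s_a\tilde y+r_at+e_a\zeta,\quad
3\chi e_a=2(s_ar_a-\mu-\nu s_a),\label{La}
\end{equation}
and that $e_1=0$ and $\sum e_a=0$ over the group of $\ell_2$.

For $\gamma=1$ this is \eqref{form}. For $\gamma>1$ we have $v\tau_N=0$, so all points lie on the hyperbola and $\mu\ne0$. Fix $z$. The equation $\Box^*\ln\tau^*=0$ says that each root of $\tau^*$ in $\tilde x$ has $p_t=q_y=0$ and $p(q+\nu)=\mu$. So $p$ and $q$ are constant, and $\tau^*$ splits into factors linear in $\tilde x,\tilde y,t$. Its leading form and its weighted homogeneity give \eqref{La}. Since $\tau^*$ is single-valued in $z$, multiplication by $e^{2\pi i/\gamma}\neq1$ permutes the $e_a$ of each group. Their sum is therefore zero, and the claim follows.

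On functions of $(\tilde y,z,t)$ define
\[
V_a=2(\nu-r_a)\partial_y-2s_a\partial_t+3\chi v .
\]
By \eqref{La},
\begin{equation}
V_a(L_b-L_a)=2(s_b-s_a)(r_b-r_a).\label{trans}
\end{equation}
In the coordinates $(L_a,\tilde y,z,t)$ we have $\Box^*=2\partial_y\partial_t-V_a\,\partial/\partial L_a$. So if $\Box^*h=0$ and $h=\sum_lP_lL_a^{-l}$ is the Laurent expansion along $L_a=0$, then
\begin{equation}
l\,V_aP_l=-2\,\partial_y\partial_tP_{l+1}.\label{rec}
\end{equation}
Fact (a) and descending induction on $l$ give the following.
\begin{itemize}
\item[(c)] The highest coefficient $P_l$, $l\geq1$, is annihilated by $V_a$. If \eqref{trans} is nonzero, no $P_l$ with $l\ge1$ has a pole along $L_b-L_a=0$.
\end{itemize}

For $a\ge2$ put $\lambda_a=L_a-L_1$. By \eqref{adm}, $V_1\lambda_a\ne0$. At $t=1$, the equations $\lambda_a=0$ define lines in the $(\tilde y,\zeta)$-plane. These lines have three properties.
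\begin{itemize}
\item[(i)] Different factors $L_a$ give different lines.
\item[(ii)] If $\gamma>1$, lines of different groups can meet only where $\zeta\ne0$.
\item[(iii)] The lines are not all parallel.
\end{itemize}
For (i) and (ii), suppose $\lambda_b=k\lambda_a$, or that $\gamma>1$ and this holds at $\zeta=0$. Applying $V_1$ and using \eqref{trans} gives $k^2=k$, so $k=1$. For (iii), parallel lines would have a common value of $e_a/(s_a-s_1)$. Summing over the group of $\ell_2$ shows that this value is zero. Then $\tau^*$ would not depend on $z$.

By (ii), $\zeta$ and $z$ are equivalent local coordinates wherever lines of different groups meet.

\subsection{The expansion of the simple pole}

Since $L_1$ is a simple factor of $\tau^*$, Hensel's lemma gives a formal root
\[
X=-s_1y-r_1t-\tfrac23s_1r_1z+Y .
\]
Here $Y$ is a series of weighted homogeneous rational functions of $(\tilde y,z,t)$, of decreasing weights less than $1$, with poles only on $\prod_{a\ge2}\lambda_a=0$. The Laurent coefficients of $u$ and $K$ at this root are series with the same poles. By fact (a), a term of such a series that is annihilated by $V_1$ is a polynomial.

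Sums over $a$ will run over $2\le a\le N$. The coefficient $u_j$ has weight at most $-j-1$, and
\[
u_0^*=2\sum\lambda_a^{-1},\qquad u_1^*=-2\sum\lambda_a^{-2}.
\]
The first relation in \eqref{two} becomes
\[
V_1Y+3(1-\chi)vY+2Y_yY_t=6\sum\frac{s_a+s_1}{\lambda_a^2}+\text{lower weights}.
\]
If the first nonconstant term of $Y$ had weight greater than $-1$, it would be annihilated by $V_1$. It would then be a polynomial of weight less than $1$, hence a constant. So that term has weight $-1$, and \eqref{trans} determines it:
\[
Y=\mathrm{const}-3\sum\frac{s_a+s_1}{(s_a-s_1)(r_a-r_1)\lambda_a}+\cdots .
\]
Consequently $p=-s_1+f+\cdots$ and $G=-2r_1+g+\cdots$, where
\begin{equation}
f=3\sum\frac{s_a+s_1}{(r_a-r_1)\lambda_a^2},\qquad
g=12s_1\sum\frac1{(s_a-s_1)\lambda_a^2}.\label{fg}
\end{equation}
None of these coefficients vanishes.

The bracket equals $\{f,g\}=f_y\,vg-g_y\,vf$, so it respects the grading. Hence \eqref{jac} gives $\{f,g\}=0$. The ratio of the coefficients of $\lambda_a^{-2}$ in $g$ and in $f$ is $4s_1\kappa_a$, where
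\[
\kappa_a=\frac{r_a-r_1}{s_a^2-s_1^2}\ne0 .
\]
If two lines of different groups meet, fact (b) at their intersection shows that $\kappa_a=\kappa_b$. Within a group this is trivial. Thus $\kappa_a=\kappa_b$ for any two nonparallel lines, and by (iii) all $\kappa_a$ coincide. We have proved that
\begin{equation}
r_i=\kappa s_i^2+c\quad(1\le i\le n),\qquad \kappa\ne0.\label{par}
\end{equation}
In particular, \eqref{trans} is nonzero for any two indices in different groups.

It also follows that \emph{there is a point $\Pi$ through which exactly two lines pass, and they belong to different groups}. If $\gamma=1$, any four of the $\ell_i$ are linearly independent, by \eqref{par} and the Vandermonde determinant. So no three lines are concurrent, and (iii) provides $\Pi$.

If $\gamma>1$, the points lie on both the parabola and the hyperbola, so $n=3$. By (iii), some line of the group of $\ell_2$ meets some line of the group of $\ell_3$, at a point with $\zeta\neq0$. No further line passes through it, because different lines of one group meet only at $\zeta=0$.

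\subsection{The KP equation}

Define $K$ by \eqref{K} with the constants in \eqref{par}. We prove that $K=0$. Suppose not, and let $d$ be the weight of $K^*$. The part of weight $-2$ of $K$ is
\[
-8\sum_{a=1}^N\frac{r_a-\kappa s_a^2-c}{L_a^{2}}=0,
\]
so $d<-2$. The denominator of $K^*$ is a power of $\tau^*$, and Lemma \ref{lin} gives $\Box^*K^*=0$.

{\bf Step 1: the form of $K^*$.}
Since $K$ has at most a double pole at our root, $K^*$ has at most a double pole along $L_1=0$. By (c), its two polar coefficients there are polynomials. Their weights $d+2$ and $d+1$ are negative, so they vanish. Partial fractions in $\tilde x$ now give
\begin{equation}
K^*=\sum_a\sum_{l\ge1}P_{a,l}\,L_a^{-l},\label{pf}
\end{equation}
where $a$ runs over the distinct factors other than $L_1$. There is no polynomial part, because $d<0$.

The coefficient $P_{a,l}$ can have poles only along $L_b-L_a=0$. By (c), this requires $b$ to be in the group of $a$, in which case $\gamma>1$ and $L_b-L_a$ is a multiple of $\zeta$. Hence each $P_{a,l}$ is holomorphic near $\Pi$, and is a polynomial in $\tilde y$ and $t$ for fixed $\zeta\ne0$. Put
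\begin{equation}
J=K^*_x\big|_{L_1=0}=-\sum_a\sum_{l\geq1}l\,P_{a,l}\,\lambda_a^{-l-1}.\label{J}
\end{equation}

Choose a factor $L_j$ that occurs in \eqref{pf}, and let $P=P_{j,l}$ be its highest coefficient. Then $V_jP=0$ and $V_j\lambda_j\ne0$, so $P$ does not vanish identically on $\lambda_j=0$. Therefore $J$ has a pole of order exactly $l+1$ along $\lambda_j=0$.

{\bf Step 2: the leading term of $F$.}
The coefficient $F$ has weight at most $d+2<0$. The coefficient $k_1$ has weight $d-1$, with $k_1^*=J$. The leading part of $V$ is $V_1$.

If $F$ had weight greater than $d$, then \eqref{VF} would give $V_1F^*=0$. This would make $F^*$ a nonzero polynomial of negative weight. Since $J\neq0$, it follows from \eqref{VF} that $F$ has weight exactly $d$ and
\begin{equation}
V_1F^*=-12s_1J.\label{resp}
\end{equation}
Moreover $\{F,p\}=0$ by \eqref{jac} and \eqref{FH}. Hence $\{F^*,f\}=0$.

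{\bf Step 3: the behaviour at $\Pi$.}
Let $\lambda_a=0$ and $\lambda_b=0$ be the two lines through $\Pi$, and use $(\lambda_a,\lambda_b,t)$ as local coordinates. The lowest part of $f$ in $(\lambda_a,\lambda_b)$ is
\[
f_0=C_a\lambda_a^{-2}+C_b\lambda_b^{-2},\qquad C_aC_b\ne0 .
\]
By fact (b) and homogeneity, the lowest part of $F^*$ is a nonzero multiple of $t^{d+2k}f_0^{\,k}$. Now $f_0$ has simple zeros away from the two lines, where this lowest part is holomorphic. So $k$ is a nonnegative integer.

Suppose $k\ge2$. The lowest part of $V_1F^*$ is then a nonzero multiple of
\[
t^{d+2k}\big((V_1\lambda_a)\,\partial_{\lambda_a}+(V_1\lambda_b)\,\partial_{\lambda_b}\big)f_0^{\,k}.
\]
This contains the monomial $\lambda_a^{-3}\lambda_b^{-2k+2}$ with a nonzero coefficient. But by \eqref{J}, no monomial in the expansion of $J$ at $\Pi$ has negative exponents in both $\lambda_a$ and $\lambda_b$. This contradicts \eqref{resp}, so $k\le1$.

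Subtract multiples of $t^{d+2}f$ and $t^d$ from $F^*$ so that the remainder has positive order in $(\lambda_a,\lambda_b)$. This is possible because each successive remainder has zero bracket with $f$, so fact (b) applies to it. A nonzero remainder of positive order would have $k<0$, which was excluded above. Thus
\begin{equation}
F^*=\alpha\,t^{d+2}f+\beta\,t^d\label{Fstar}
\end{equation}
with constants $\alpha,\beta$.

{\bf Step 4: the contradiction.}
Since $J$ has a pole along $\lambda_j=0$, equations \eqref{resp} and \eqref{Fstar} give $\alpha\ne0$. The pole then has order three, so $l=2$, and on $\lambda_j=0$ the function $P$ equals a nonzero constant times $t^{d+2}$. On this plane $\tilde y$ is a linear function of $t$ and $\zeta$. So for fixed $\zeta\ne0$, $P$ is a polynomial in $t$ there. This is impossible because $d+2<0$. Hence $K=0$.

\subsection{The determinant}

It remains to pass from $K=0$ to \eqref{det}, which we do by the pole dynamics of \cite{Kr,Sh}. At a root of multiplicity $m$, the coefficient of $\xi^{-4}$ in $K$ is $12m(1-m)$. So the roots $X_1,\dots,X_N$ of $\tau$ are generically simple.

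Put $X_{jk}=X_j-X_k$ and $p_j=X_{j,y}$. The equations $F=H=0$ and the first relation in \eqref{two} give
\begin{gather*}
\kappa\,p_{j,y}=-6\sum_{k\ne j}X_{jk}^{-3},\qquad
X_{j,t}=-\kappa p_j^2-c+3\sum_{k\ne j}X_{jk}^{-2},\\
3X_{j,z}=-2p_jX_{j,t}-6\sum_{k\ne j}(p_j+p_k)X_{jk}^{-2}.
\end{gather*}
Differentiating the last two equations in $y$ expresses $p_{j,t}$ and $p_{j,z}$ through the $X_k$ and $p_k$ as well. Hence a solution is determined by the values of all $X_j,p_j$ at one point $(y_0,z_0,t_0)$ where the roots are distinct.

Using these values and $\rho^2=3/\kappa$, define
\begin{gather*}
S_{jj}=-p_j,\qquad S_{jk}=-\rho/X_{jk}\quad(j\neq k),\\
M=-\operatorname{diag}(X_j)-y_0S-t_0R-\tfrac23z_0SR .
\end{gather*}
Every entry of $[M,S]+\rho I$ equals $\rho$, so this matrix has rank one. The determinant \eqref{det} solves $K=0$ and \eqref{bil}, and it has the same $X_j,p_j$ at the chosen point. It therefore equals $\tau$. This proves Theorem \ref{main}. \hfill$\square$

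\medskip
All multiplicities really occur in case (A). Indeed, the coefficients of the characteristic polynomial of the above $S$ are, up to sign, the elementary symmetric functions of its diagonal entries plus terms of lower degree. So they take all values.

\subsection{The case of distinct factors}

\begin{theorem}\label{lumps}
Let $N\ge3$. Suppose that $s_1^2,\dots,s_N^2$ are distinct and that $r_1,\dots,r_N$ are distinct. A solution of \eqref{bil} with leading form $\ell_1\cdots\ell_N$ exists if and only if the points $(s_i,r_i)$ all lie on one parabola $r=\kappa s^2+c$ or all lie on one hyperbola $s(r-\nu)=\mu$. In either case the solutions are exactly
\begin{equation}
\tau=\exp\Big(\sum_{i<j}B_{ij}\,\partial_{\theta_i}\partial_{\theta_j}\Big)\,\theta_1\cdots\theta_N,\qquad
B_{ij}=\frac{3(s_i+s_j)}{(s_i-s_j)(r_i-r_j)},\label{Nlump}
\end{equation}
where $\theta_i=\ell_i+\theta_i^0$ and the $\theta_i^0$ are arbitrary constants.
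\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{main}. The hypotheses also force $\kappa\neq0$, respectively $\mu\ne0$.

For existence we use the long wave limit of Ablowitz and Satsuma \cite{AS}. The KP hierarchy has the soliton solutions \cite{JM}
\[
\sum_{I\subset\{1,\dots,N\}}\ \prod_{i\in I}e^{\eta_i}\prod_{i<j\in I}A_{ij},\qquad
A_{ij}=\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)},
\]
with $\eta_i=\sum_k(a_i^k-b_i^k)t_k+\mathrm{const}$. For the parabola, take the times \eqref{times} and define $\omega_i$ by $s_i=-\rho\omega_i$.

For the hyperbola, the substitution $t_1=\tilde x+\nu t$, $t_3=-t/2$, $t_{-1}=\frac23\mu\tilde y$ turns \eqref{BKP} into the BKP equation
\[
\big((D_3-D_1^3)D_{-1}+3D_1^2\big)\phi\cdot\phi=0 .
\]
Its soliton solutions \cite{DJKM,Hi} have the same form, with $k\in\{-1,1,3\}$ and with $A_{ij}$ multiplied by
\[
\frac{(a_i+b_j)(b_i+a_j)}{(a_i+a_j)(b_i+b_j)}.
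\]
Here define $\omega_i$ by $s_i=-2\mu/(3\omega_i^2)$, so that $r_i=\nu-\frac32\omega_i^2$.

In both cases put $a_i=\omega_i+h/2$ and $b_i=\omega_i-h/2$. With suitable phase constants,
\[
e^{\eta_i}=-e^{h\theta_i+O(h^3)},\qquad A_{ij}=1+h^2B_{ij}+O(h^4).
\]
Expand $\prod(1+(A_{ij}-1))$ as a sum over graphs and then sum over $I$. A graph with $e$ edges covering $m$ vertices contributes $O(h^{2e+N-m})$. The lowest order, $h^N$, comes from the graphs with disjoint edges. After division by $(-h)^N$, the solution converges locally uniformly to \eqref{Nlump} as $h\to0$.

For uniqueness, use the ordinary degree, so that $\gamma=1$ and $L_i=\ell_i$ in \eqref{trans} and (c). If a homogeneous function with denominator $\tau_N$ is annihilated by $\Box$, its residue along each $\ell_i=0$ is a polynomial, by (c). The part of degree $-3$ of $E=0$ is $\Box(\tau_{N-1}/\tau_N)=0$. Hence
\[
\tau_{N-1}/\tau_N=\sum_i\theta_i^0/\ell_i
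\]
with constants $\theta_i^0$, and $\tau$ agrees in degrees $N$ and $N-1$ with a solution $\hat\tau$ of the form \eqref{Nlump}.

If $\tau\ne\hat\tau$, subtract the two equations $E=0$. The leading part of $(\tau-\hat\tau)/\tau_N$ is then annihilated by $\Box$. Its degree is at most $-2$, so its residues are polynomials of negative degree. It therefore vanishes, a contradiction.
\end{proof}

For $N=1$, formula \eqref{Nlump} is the rational solution of \cite{ML}. For $N\geq3$, only a set of dimension $2N+2$ among its $3N$ parameters gives solutions. For $N\ge4$, the solutions on a hyperbola satisfy no equation $K=0$, so alternative (B) cannot be dropped.

\section{Concluding remarks}

We have replaced a search over prescribed degrees by an analysis of one pole. For admissible leading forms, this shows that every polynomial $\tau$-function of the Jimbo-Miwa equation comes from the KP hierarchy or from a BKP equation.

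The same point of view bears on lumps, that is, rational solutions localized in all space directions. Quadratic $\tau$-functions have produced only solutions that are localized in some of the directions \cite{Ma,YM}. The usual way to obtain a lump, from a definite leading form, fails in every degree. No normalization or admissibility is assumed here.

\begin{proposition}
Let $\tau$ be a real polynomial solution of \eqref{bil} of positive degree in $(x,y,z)$, and let $\sigma$ be its leading form in these three variables. There is no $t$ at which $\sigma$ is definite.
\end{proposition}

\begin{proof}
Suppose $\sigma$ is definite for some $t$, hence on an interval. Let $\sigma_1$ be the next homogeneous part and put $\psi=(\sigma_1/\sigma)_t$. The part of degree $-2$ of $E=0$ in $(x,y,z)$ is
\[
2\psi_y=3(\ln\sigma)_{xz}.
\]
Let $X$ be a root of $\sigma$ of multiplicity $m$. It is homogeneous of degree one in $(y,z)$.

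If $X_y=0$, then $X$ is linear. Otherwise $\psi$ has at most a simple pole $a/\xi$, and the equation gives $2aX_y=3mX_z$ and $a_y=0$. Since $a$ is homogeneous of degree zero, it depends on $t$ only. So $X$ is again linear in $(y,z)$. Thus $\sigma$ has a complex linear factor, and such a factor vanishes on a real line in $\mathbb R^3$.
\end{proof}

The classification does not cover all rational solutions. We have not treated leading forms with at most two distinct factors, those with no simple factor, or those violating the inequalities in \eqref{adm}. In case (B) with repeated factors, we have reduced the problem to the BKP equation \eqref{BKP} without listing its solutions.

Some hypothesis is needed. For example, $\tau=x+y+(t+\frac23z)^2$, which belongs to a family in \cite{Cao}, solves \eqref{bil} but is not normalized and satisfies neither (A) nor (B). Whether the simple factor in Theorem \ref{main} can be dispensed with is the most natural question left open.

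\end{document}
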